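\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bse}{\boldsymbol{e}}
\newcommand{\bsk}{\boldsymbol{k}}
\newcommand{\bsr}{\boldsymbol{r}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bszero}{\boldsymbol{0}}
\newcommand{\Fb}{\mathbb{F}_b}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\wal}{\mathrm{wal}}
\newcommand{\Var}{\operatorname{Var}}
\newenvironment{enuroman}{\begin{enumerate}[\normalfont (i)]}{\end{enumerate}}

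\title{Padded scrambling for Sobol' and Niederreiter sequences:\\ stratified coordinates with optimal gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The usual scrambling of a Sobol' sequence keeps every coordinate perfectly stratified, but its maximal gain coefficient is exponential in the dimension $d$. Suzuki's coarse scrambling lowers the gain to $O(\log d)$ and gives up the stratification. We remove this trade-off by \emph{padding} the generating matrices with random columns. With $O(\log d)$ columns, every coordinate is a $(0,1)$-sequence, additive integrands have exactly the variance of the usual scrambling, the rate $O(n^{-3+\epsilon})$ is kept, and the gain in base $b$ is at most $b/(b-1)+\epsilon$. With $d+O(\log d)$ columns the gain equals $b/(b-1)$, the least value possible for stratified coordinates. Padding a construction from global function fields gives one sequence that has stratified coordinates, gain $b/(b-1)$, $t$-value $O(d)$, and variance at most $c_\alpha^d\,n^{-2\alpha-1}$ for every integer mixed smoothness $\alpha$. The gain, the order of $t$ and the rate in $n$ are all optimal.
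\end{abstract}

\noindent\textbf{Key words.} Quasi-Monte Carlo, scrambling, gain coefficient, Sobol' sequence, Latin hypercube

\noindent\textbf{MSC codes.} 65C05, 65D30, 11K38

\section{Introduction}\label{sec:intro}

This paper concerns the approximation of the integral $I(f)$ of $f\in L^2([0,1)^d)$ by the average
\[
I(f;P_n)=\frac1n\sum_{i=0}^{n-1}f(\bsx_i)
\]
over the first $n$ points of a random sequence. Independent uniform points give the Monte Carlo variance $\Var f/n$. Randomized quasi-Monte Carlo methods use dependent uniform points and converge much faster when $f$ is smooth. What they may lose on other integrands is measured by the \emph{maximal gain coefficient} $\Gamma$, the least constant such that
\begin{equation}\label{eq:Gamma}
\EE|I(f;P_n)-I(f)|^2\le\Gamma\,\frac{\Var f}{n}\qquad\text{for all $n\in\NN$ and all $f\in L^2$.}
\end{equation}

Owen's scrambling \cite{Ow95} of a Sobol' sequence has variance $O(n^{-3}(\log n)^{d-1})$ for smooth $f$ \cite{Ow98}. Moreover, each coordinate of the scrambled sequence is a $(0,1)$-sequence, so that the first $b^m$ points form a Latin hypercube for every $m$. We call a sequence with this property \emph{Latin}. The property explains the high accuracy of the method on nearly additive integrands. On the other hand, $\Gamma$ grows exponentially with $d$ \cite{PO23,GS23}.

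Building on the analysis of Halton points by Owen and Pan \cite{OP24}, Suzuki \cite{Su25} proposed to scramble coordinate $j$ in blocks of $e_j$ digits, where $e_j$ is the degree of its base polynomial. This \emph{coarse scrambling} keeps the above rate and has $\Gamma=O(\log d)$. However, it destroys the Latin property, and for $f(\bsx)=x_j$ the variance can increase by a factor of order $b^{2e_j}$. The resulting trade-off is discussed in \cite[Sections~4 and~5]{Su25} and in the survey \cite[Section~5.5]{Ow26}. Ye, Zhu and Pan \cite{YZP26} recently made $\Gamma$ bounded in $d$ by discarding most base polynomials. This increases the degrees $e_j$, so the loss in one dimension remains.

Other constructions meet different subsets of these goals. Latin hypercube sampling has gain at most $n/(n-1)$ \cite{Ow97}, and random Hankel generating matrices have gain $1$ \cite{GLT26}, but neither improves the Monte Carlo rate of the sample mean in general. For mixed smoothness $\alpha$, the optimal variance $O(n^{-2\alpha-1})$ is attained by randomized Frolov rules, which have unequal weights \cite{Ul17}. It is attained up to logarithms by higher order scrambled nets \cite{Di11}, and up to a factor $n^\epsilon$ by medians of coarsely scrambled estimates \cite{YZP26}.

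We introduce \emph{padding}, which places a random number of random columns in front of each generating matrix. The new entries are chosen so that the sequence becomes Latin. This costs a single factor $b/(b-1)$ in the gain, and not one factor per coordinate. The random number of columns averages the gain coefficients over sample sizes, which removes the factor $\log d$. We obtain the following results.
\begin{enumerate}
\item \textbf{Sobol' and Niederreiter sequences without the trade-off.} Padding with $O(\log d)$ columns gives a Latin sequence with $\Gamma\le b/(b-1)+\epsilon$ and variance $O(n^{-3}(\log n)^{d-1})$. On additive integrands it has exactly the variance of Owen's scrambling (Theorem~\ref{thm:sobol}). Padding with $d+O(\log d)$ columns gives $\Gamma=b/(b-1)$ (Corollary~\ref{cor:exact}).
\item \textbf{A sequence that is optimal in several respects at once.} In every base and dimension there is a random Latin digital $(t,d)$-sequence with $\Gamma=b/(b-1)$ and $t=O(d)$, whose sample mean has variance at most $c_\alpha^dn^{-2\alpha-1}\|f\|_\alpha^2$ for all $\alpha\in\NN$ and $n=b^m$ (Theorem~\ref{thm:main}).
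\item \textbf{Lower bounds.} For $d\ge2$, no Latin sequence has gain below $b/(b-1)$. No block triangular scrambling can be Latin and have subexponential gain. For Niederreiter sequences, the loss of $O(\log d)$ in the quality parameter is necessary for bounded gain (Proposition~\ref{prop:lower}).
\end{enumerate}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:gain} defines padding and proves the upper bounds. Section~\ref{sec:comparison} contains the lower bounds and states what is left open. An estimate for Walsh coefficients is deferred to Appendix~\ref{sec:walsh}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $b$ is a prime power and $\rho:=b/(b-1)$. The letter $c$ denotes positive constants that depend only on $b$ and on the indicated subscripts, and may change from line to line. For $\alpha\in\NN$, the space $H^\alpha_{\rm mix}$ on $[0,1)^d$ has the norm
\[
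\|f\|_\alpha^2=\sum_{\bsr\in\{0,\dots,\alpha\}^d}\|\partial^{\bsr}f\|_{L^2}^2 .
\]

\subsection{Digital sequences and equidistribution}

We identify base $b$ digits with elements of $\Fb$ by a bijection that fixes $0$. The digit columns of an integer $i\ge0$ and of $x\in[0,1)$ are written $\vec i$ and $\vec x$. Random matrices $C=(C_1,\dots,C_d)$ with $C_j\in\Fb^{\infty\times\infty}$ generate the \emph{random digital sequence}
\begin{equation}\label{eq:seq}
\vec x_{i,j}=\zeta\,C_j\vec i+\Delta_j .
\end{equation}
Here $\zeta\in\Fb^\times$ and all entries of the shifts $\Delta_j$ are uniform, independent of each other and of $C$. Each point is uniform on $[0,1)^d$, so $I(f;P_n)$ is unbiased.

Let $\bse\in\NN^d$. A sequence is a \emph{$(t,\bse,d)$-sequence} \cite{Te13} if the following holds for all $q_1,\dots,q_d,r\ge0$, with $m=t+\sum_je_jq_j$: every elementary interval with side lengths $b^{-e_jq_j}$ contains exactly $b^t$ of the points with $rb^m\le i<(r+1)b^m$. For $\bse=(1,\dots,1)$ this is a $(t,d)$-sequence.

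A \emph{frequency} is a row $k=(k(1),k(2),\dots)$ over $\Fb$ with finitely many nonzero entries. Let $a_1>a_2>\cdots$ be their positions, with $a_i=0$ if there are fewer than $i$ of them. The \emph{level} of $k$ is $\ell(k)=a_1$, and Dick's weight \cite{Di08} is $\mu_\beta(k)=a_1+\dots+a_\beta$. For $\bsk=(k_1,\dots,k_d)$ we put
\[
\ell(\bsk)=\sum_j\ell(k_j),\qquad\mu_\beta(\bsk)=\sum_j\mu_\beta(k_j),\qquad\bsk C=\sum_jk_jC_j .
\]
The \emph{support} of $\bsk$ is $\{j:k_j\ne0\}$. For any row $y$, let $\nu(y)\le\infty$ be its number of leading zeros. By the standard rank criterion \cite{DP10}, \eqref{eq:seq} is almost surely a $(t,\bse,d)$-sequence if
\begin{equation}\label{eq:crit}
\nu(\bsk C)<t+\sum_je_j\lceil\ell(k_j)/e_j\rceil\qquad\text{for all }\bsk\ne\bszero .
\end{equation}
It is Latin if and only if all leading principal minors of all $C_j$ are nonzero. Equivalently, $\nu(kC_j)<\ell(k)$ for all $k\neq0$ and all $j$.

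\subsection{Generalized Niederreiter sequences and scrambling}

We identify a row $y$ with the series $\sum_ry(r)x^{-r}$, taken modulo polynomials. Then $\nu(A/Q)=\deg Q-\deg A-1$ for polynomials $A\ne0$ and $Q$ with $\deg A<\deg Q$. Let $p_1,\dots,p_d\in\Fb[x]$ be distinct monic irreducible polynomials of degrees $e_1,\dots,e_d$. We use only the following property of the generating matrices $N_j$ of a generalized Niederreiter sequence:
\begin{equation}\label{eq:nied}
\text{for each $q\in\NN$, the first $qe_j$ rows of $N_j$ form a basis of }\{A/p_j^q:\deg A<qe_j\}.
\end{equation}
This covers the Sobol' sequence and the full Niederreiter sequence, which uses all monic irreducible polynomials in order of degree; see \cite[Section~2.2]{Su25}. For both, $e_j\sim\log_bj$.

The \emph{coarse scramble} \cite{Su25} replaces $N_j$ by $M_jN_j$. The $M_j$ are independent, block lower triangular with block size $e_j$, and have independent uniform blocks, subject to the diagonal blocks being nonsingular. Block size $1$ gives the \emph{usual scramble} \cite{Ma98}, whose variance is that of Owen's scrambling. For $k\ne0$, the row $kM_j$ is uniform among the frequencies with the same last nonzero block as $k$. Hence, with $q=\lceil\ell(k)/e_j\rceil$,
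\begin{equation}\label{eq:unit}
kM_jN_j=A/p_j^q,\qquad\text{where $A$ is uniform on the units modulo $p_j^q$.}
\end{equation}

\subsection{Walsh decomposition and gain coefficients}

Fix a nontrivial additive character $\chi$ of $\Fb$. The Walsh functions $\wal_{\bsk}(\bsx)=\chi(\sum_jk_j\vec x_j)$ form an orthonormal basis of $L^2$, and $\hat f(\bsk)$ denotes the coefficients of $f$. For $\bsk\ne\bszero$ we define the gain coefficients
\[
G^C_{\bsk}(m)=b^m\,\PP(\nu(\bsk C)\ge m)\quad(m\ge0),\qquad G^C_{\bsk}(m)=1\quad(m<0).
\]
They control all sample sizes, by a counting argument of the kind used in \cite{Ow97,OP24}.

\begin{lemma}\label{lem:var}
There are weights $\lambda_m(n)\ge0$, independent of $C$ and $f$, with $\sum_{m\ge0}\lambda_m(n)=1$ and $\lambda_m(b^m)=1$, such that
\[
\Var I(f;P_n)=\frac1n\sum_{\bsk\ne\bszero}|\hat f(\bsk)|^2\sum_{m\ge0}\lambda_m(n)\,G^C_{\bsk}(m).
\]
In particular, $\Gamma=\sup_{\bsk,m}G^C_{\bsk}(m)$.
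\end{lemma}

\begin{proof}
Put $S_n(y)=\sum_{i<n}\chi(\zeta y\vec i\,)$. By Parseval's identity in the shifts, the variance equals $n^{-2}\sum_{\bsk\ne\bszero}|\hat f(\bsk)|^2\,\EE|S_n(\bsk C)|^2$.

Fix $y$ with $\nu(y)=m<\infty$. The summands of $S_n(y)$ are constant on aligned blocks of length $b^m$ and cancel on aligned blocks of length $b^{m+1}$. The last $n\bmod b^{m+1}$ indices fall, according to their $(m+1)$st digit, into groups of sizes $n_0,\dots,n_{b-1}$. One size is $r=n\bmod b^m$, and the others are $0$ or $b^m$. Averaging over $\zeta$ gives
\[
\EE|S_n(y)|^2=\psi_m:=\frac1{b-1}\sum_{i<i'}(n_i-n_{i'})^2\ge\min(r,b^m-r)^2 .
\]
If instead $\nu(y)=m-1$, cancellation on blocks of length $b^m$ gives $|S_n(y)|\le\min(r,b^m-r)$. Thus $\psi_m\ge\psi_{m-1}$, where $\psi_{-1}:=0$. For $b^m\ge n$ we have $\psi_m=n^2=|S_n(0)|^2$. Summation by parts now gives the formula with $\lambda_m(n)=(\psi_m-\psi_{m-1})/(nb^m)$.

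A row $y$ with independent uniform entries has $\PP(\nu(y)\ge m)=b^{-m}$ and $\EE|S_n(y)|^2=n$. Hence the weights sum to $1$. Finally, if $n=b^m$ then $\psi_{m-1}=0$, so $\lambda_m(n)=1$.
\end{proof}

\section{Gain coefficients of padded sequences}\label{sec:gain}

\subsection{General results}

\begin{definition}
A matrix $B\in\Fb^{\infty\times\infty}$ has \emph{defect at most $\delta$} if its upper left $(r+\delta)\times r$ submatrix has rank $r$ for every $r\in\NN$. For $\tau>\delta$, the \emph{$\tau$-padding} of $B$ is the random matrix $C=(\Phi\mid B)$, where $\Phi$ has $\tau$ columns. The rows of $\Phi$ are drawn in order. Row $a$ is uniform among the vectors that make the leading $a\times a$ minor of $C$ nonzero.
\end{definition}

We call the first $\tau$ entries of a vector its \emph{head}. Finite vectors are extended by zeros where necessary.

\begin{lemma}\label{lem:pad}
Let $B$ have defect at most $\delta$, and let $\tau>\delta$. Then the $\tau$-padding is well defined. Let $k$ have level $a\ge1$, let $\xi\in\Fb^\tau$, and put $z=(\xi,kB)$.
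\begin{enuroman}
\item We have $\PP(k\Phi=\xi)\le\rho\,b^{-\tau}$.
\item If $\tau\ge\delta+3$, $a\ge2$ and $\nu(z)\ne a-1$, then $\PP(k\Phi=\xi)\le\bigl(1-\frac1{2b}\bigr)\rho\,b^{-\tau}$.
\item Let $\tau\ge\delta+3$, $a\ge2$ and $k'\ne0$. If $(\Phi'\mid B')$ is an independent $\tau$-padding of a matrix of defect at most $\delta$, then $\PP(k\Phi+k'\Phi'=\xi)\le\bigl(1-\frac{b-1}{b^2}\bigr)\rho\,b^{-\tau}$.
\end{enuroman}
\end{lemma}

\begin{proof}
We start with an observation, valid for $i\le a$ and $\tau\ge\delta+i$:
\begin{equation}\label{eq:head}
\text{a vector $v\in\Fb^a\setminus\{0\}$ annihilated by the first $a-i$ rows of $C$ has nonzero head.}
\end{equation}
This is clear if $a\le\tau$. If $a>\tau$ and the head vanished, the other $a-\tau$ entries would be annihilated by the first $a-i\ge a-\tau+\delta$ rows of $B$. They would then vanish too.

(i) Suppose that $a-1$ rows have been drawn. They annihilate a unique $v_a\in\Fb^a$ with last entry $1$. The $a$th minor is nonzero exactly when row $a$ of $C$ does not annihilate $v_a$. By \eqref{eq:head}, this excludes an affine hyperplane of $\Fb^\tau$ whose normal is the head of $v_a$. So row $a$ can be drawn. Given the earlier rows, $k\Phi$ is uniform on the complement of the affine hyperplane $\{\xi:(\xi,kB)\,v_a=0\}$. Therefore
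\begin{equation}\label{eq:density}
\PP(k\Phi=\xi)=\rho\,b^{-\tau}\,\PP(zv_a\ne0).
\end{equation}

(ii) If $\nu(z)\ge a$, then $zv_a=0$ and we are done. Let $\nu(z)<a-1$. There is a unique frequency $\kappa$ of level less than $a$ such that $\kappa C$ and $z$ agree in their first $a-1$ entries, and $\kappa\ne0$. If they also agree in entry $a$, then $zv_a=0$. By \eqref{eq:density}, it suffices to show that this has probability at least $1/(2b)$.

If $a\le\tau$, the first $a-1$ entries of column $a$ are uniform and independent of the leading $(a-1)\times(a-1)$ block, which determines $\kappa$. The probability is then $1/b$.

Let $a>\tau$. Let $\Acal$ be the set of $k'$ of level less than $a$ such that $k'B$ and $kB$ agree in their first $a-\tau-1$ entries. Then $\kappa\in\Acal\setminus\{0\}$. For $k'\in\Acal\setminus\{0\}$ we have $\kappa=k'$ if and only if $k'\Phi=\xi$. So \eqref{eq:density} gives
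\[
\PP(\kappa=k')=\rho\,b^{-\tau}\,\PP(zv_{\ell(k')}\ne0),
\]
which depends only on the level of $k'$. Since $\tau\ge\delta+3$, the upper left $(a-3)\times(a-\tau)$ submatrix of $B$ has rank $a-\tau$. This has two consequences. First, $\Acal$ has $b^{\tau-2}$ elements of level at most $a-3$, so $\PP(\ell(\kappa)\le a-3)\le\rho b^{-2}\le1/2$. Second, among the elements of $\Acal$ with prescribed digits in positions $a-2$ and $a-1$, exactly a fraction $1/b$ have $k'B$ and $kB$ equal in entry $a-\tau$ as well. Together these give the bound $1/(2b)$.

(iii) Condition on the first $a-2$ rows of $\Phi$ and the first $\ell(k')-1$ rows of $\Phi'$. Then $k'\Phi'$ is uniform on the complement of a fixed affine hyperplane. The first $a-2$ rows of $C$ annihilate a plane $K\subseteq\Fb^a$ that contains $v_{a-1}$. By \eqref{eq:head}, taking heads is injective on $K$. Hence row $a-1$ restricts to a uniform linear form on $K$, conditioned not to vanish at $v_{a-1}$. Its kernel, spanned by $v_a$, is uniform among the other $b$ lines of $K$, and these lines have pairwise nonproportional heads. So the hyperplanes avoided by $k\Phi$ and $k'\Phi'$ are parallel with probability at most $1/b$.

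If they are not parallel, then $k\Phi+k'\Phi'$ is exactly uniform. If they are, each of its values has probability at most $\rho b^{-\tau}$. The claim follows from $1+(\rho-1)/b=(1-(b-1)/b^2)\rho$.
\end{proof}

Part (i) will give the gain $\rho+\epsilon$. Parts (ii) and (iii) leave the margin needed to reach $\rho$ itself.

\begin{theorem}\label{thm:general}
Put $\eta=1/(6b^2)$. Let $B=(B_1,\dots,B_d)$ be random matrices of defect at most $\delta$, and let $T\in\NN$ satisfy
\begin{equation}\label{eq:balanced}
\frac1T\sum_{i=0}^{T-1}G^B_{\bsk}(m-i)\le1+\eta\quad\text{and}\quad G^B_{\bsk}(m)\le\eta T\qquad(\bsk\ne\bszero,\ m\in\ZZ).
\end{equation}
Let $\Ecal$ be an event determined by $B$, with $\PP(\Ecal)\ge1-\eta$. Put $\tau_0=\delta+d+6$. Draw $\tau$ uniformly from $\{\tau_0,\dots,\tau_0+T-1\}$, independently of $B$, and let $C_j$ be conditionally independent $\tau$-paddings of the $B_j$. Let $\Ecal'$ be the event that the first rows of $C_1,\dots,C_d$, restricted to columns $2,\dots,\tau_0$, are linearly independent.

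Then, conditionally on $\Ecal\cap\Ecal'$, the matrices $C$ generate a Latin sequence with $\Gamma\le\rho$, and $\nu(\bsk C)\le\nu(\bsk B)+\tau_0+T$ for all $\bsk$.
\end{theorem}

\begin{proof}
Only the bound on $\Gamma$ needs proof. The first row of each $C_j$ begins with a uniform nonzero entry, followed by $\tau_0-1$ uniform entries. All these entries are independent of each other and of $B$ and $\tau$. Hence $\PP(\Ecal')\ge1-b^{-5}\ge1-\eta$.

Suppose first that all $\ell(k_j)\le1$. Given $\Ecal\cap\Ecal'$, the first entry of $\bsk C$ vanishes with probability at most $1/(b-1)$. Independently of it, the next $\tau_0-1$ entries form a uniform nonzero vector. Thus the conditional probability of $\nu(\bsk C)\ge m$ is at most $b^{1-m}/(b-1)=\rho b^{-m}$ for every $m\ge1$.

For the other frequencies, it is enough to prove $G^C_{\bsk}(m)\le(1-2\eta)\rho$ without conditioning, because $\PP(\Ecal\cap\Ecal')\ge1-2\eta$. Let $Z=(\xi,\bsk B)$, where $\xi$ is uniform on $\Fb^\tau$ given $B$ and $\tau$. By \eqref{eq:balanced}, the function
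\[
\bar G(m):=b^m\,\PP(\nu(Z)\ge m)=\EE\,G^B_{\bsk}(m-\tau)
\]
satisfies $\bar G(m)\le1+\eta$ and $|\bar G(m)-\bar G(m+1)|\le\eta$.

If the support of $\bsk$ has at least two elements, apply Lemma~\ref{lem:pad}(iii) to a coordinate of level at least $2$ and one other coordinate, conditioning on the rest. This gives
\[
G^C_{\bsk}(m)\le\Bigl(1-\frac{b-1}{b^2}\Bigr)\rho\,\bar G(m)\le(1-2\eta)\rho .
\]

It remains to treat a single nonzero $k_j$, of level $a\ge2$. If $a\le m$, then $G^C_{\bsk}(m)=0$ by the Latin property. If $a>m$, then
\[
b^m\,\PP(\nu(Z)=a-1)\le\bar G(a-1)-\frac{\bar G(a)}b\le\Bigl(1-\frac1b\Bigr)(1+\eta)+\frac\eta b=1+\eta-\frac1b .
\]
Parts (i) and (ii) of Lemma~\ref{lem:pad} now yield
\[
\frac{G^C_{\bsk}(m)}{\rho}\le\Bigl(1-\frac1{2b}\Bigr)(1+\eta)+\frac1{2b}\Bigl(1+\eta-\frac1b\Bigr)=1-2\eta .
\]
Lemma~\ref{lem:var} completes the proof.
\end{proof}

\subsection{Padded Sobol' and Niederreiter sequences}

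For a nonempty $u\subseteq\{1,\dots,d\}$ and $s\in\ZZ$, put
\[
\gamma_u(s)=\frac{\#\{A\in\Fb[x]\setminus\{0\}:\deg A<s,\ p_j\nmid A\text{ for all }j\in u\}}{b^s\prod_{j\in u}(1-b^{-e_j})} .
\]
Then $\gamma_u(s)=0$ for $s\le0$, and $\gamma_u(s)=1$ for $s\ge\sum_{j\in u}e_j$. These numbers are the gain coefficients of the coarse scramble $B_j=M_jN_j$. Indeed, let $\bsk$ have support $u$, and put
\[
q_j=\lceil\ell(k_j)/e_j\rceil,\qquad Q=\prod_{j\in u}p_j^{q_j}.
\]
By \eqref{eq:unit} and the Chinese remainder theorem, $\bsk B=A/Q$ with $A$ uniform on the units modulo $Q$. Therefore
\begin{equation}\label{eq:coarse}
\nu(\bsk B)<\deg Q,\qquad G^B_{\bsk}(m)=\gamma_u(\deg Q-m)\quad(m\in\ZZ).
\end{equation}
Single values of $\gamma_u$ can be of order $\log d$, but its local averages are bounded.

\begin{lemma}\label{lem:window}
Let $E\ge\max_{j\in u}e_j$ and $\Lambda\ge2$ be integers. The average of $\gamma_u$ over any $(\Lambda-1)E$ consecutive integers is at most $(\sqrt\Lambda+1)/(\sqrt\Lambda-1)$.
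\end{lemma}

\begin{proof}
The monic polynomials prime to all $p_j$, $j\in u$, have the generating function $\prod_{j\in u}(1-z^{e_j})/(1-bz)$. Hence
\[
\sum_s\gamma_u(s)z^s=\frac z{1-z}\cdot\frac{1-1/b}{1-z/b}\prod_{j\in u}\frac{1-(z/b)^{e_j}}{1-b^{-e_j}} .
\]
Let $X\ge0$ be an integer random variable with
\[
\EE z^X=\prod_{j\in u,\ p_j\ne x}\frac{1-b^{-e_j}}{1-(z/b)^{e_j}} .
\]
The product of these two series is $z/(1-z)$ times a probability generating function. So $\EE\gamma_u(s-X)\le1$ for every $s$. There are at most $(b^e-1)/e$ monic irreducible polynomials of degree $e$ other than $x$. Therefore
\[
\EE X=\sum_{j\in u,\ p_j\ne x}\frac{e_j}{b^{e_j}-1}\le E .
\]

Let $W$ consist of $T=(\Lambda-1)E$ consecutive integers. Put $r=(1+\sqrt\Lambda)E$, and extend $W$ to the right by $\lfloor r\rfloor$ integers to obtain $W'$. If $X\le r$, then $W'-X\supseteq W$. Since $\gamma_u\ge0$, Markov's inequality gives
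\[
\Bigl(1-\frac Er\Bigr)\sum_{s\in W}\gamma_u(s)\le\sum_{s\in W'}\EE\gamma_u(s-X)\le T+r .
\]
Dividing by $T(1-E/r)$ gives the stated bound.
\end{proof}

By \eqref{eq:nied}, the leading $qe_j\times qe_j$ blocks of $M_jN_j$ are nonsingular. So $M_jN_j$ has defect at most $e_j-1$. Put $E_j=e_j$ if $p_j\ne x$, and $E_j=\max_{i\le d}e_i$ if $p_j=x$. Let $E_u=\max_{j\in u}E_j$.

\begin{definition}[Padded scramble]
Fix an integer $\Lambda\ge2$. Draw one uniform $U\in[0,1)$, and put $\tau_j=E_j+\lfloor(\Lambda-1)E_jU\rfloor$. Independently for each $j$, apply the coarse scramble to $N_j$, take the $\tau_j$-padding, and apply a usual scramble $M_j'$. The result is
\[
C_j=M_j'\,(\Phi_j\mid M_jN_j).
\]
\end{definition}

If no $p_j$ equals $x$, the definition does not involve $d$, and coordinates can be added indefinitely. For the Sobol' sequence this amounts to omitting the first coordinate.

\begin{theorem}\label{thm:sobol}
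The padded scramble of a generalized Niederreiter sequence has the following properties.
\begin{enuroman}
\item It is Latin. For every $n$ and every $f(\bsx)=\sum_jf_j(x_j)$ in $L^2$, its variance equals that of the usual scramble of any Latin digital sequence.
\item Its projection onto the coordinates in $u$ is a $(\Lambda E_u,(e_j)_{j\in u},|u|)$-sequence. It is also a $(t_u,|u|)$-sequence with $t_u=\sum_{j\in u}(e_j-1)+\Lambda E_u$.
\item In every dimension,
\[
\Gamma\le\frac b{b-1}\cdot\frac{\sqrt\Lambda+1}{\sqrt\Lambda-1}.
\]
\item For $f\in H^1_{\rm mix}$ and $n=b^m$, the variance is $O(n^{-3}(\log n)^{d-1})$.
\end{enuroman}
\end{theorem}

\begin{proof}
(i) The matrix $M_j'$ preserves levels, and hence the Latin property. Let $\bsk$ have a single nonzero component $k_j$, of level $a$. If $a\le m$, then $G^C_{\bsk}(m)=0$. If $a>m$, the first $m$ digits of $k_jM_j'$ are uniform. They multiply a nonsingular $m\times m$ block, so $G^C_{\bsk}(m)=1$. The same argument applies to the usual scramble of any Latin digital sequence, and Lemma~\ref{lem:var} gives the claim.

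(ii) and (iii). The matrices $M_j'$ only average the gain coefficients over frequencies with the same levels, so we may omit them. Let $\bsk$ have support $u$. Choose $j^*\in u$ with $E_{j^*}=E_u$, and put $\tau=\tau_{j^*}$. Then $\tau_j\le\tau<\Lambda E_u$ for all $j\in u$. After its first $\tau$ entries, the row $\bsk C$ continues with
\[
\sum_{j\in u}x^{\tau-\tau_j}\,k_jM_jN_j\pmod{\Fb[x]} .
\]
Each factor $x^{\tau-\tau_j}$ is a unit modulo $p_j$, since $\tau_j=\tau$ when $p_j=x$. By \eqref{eq:unit}, given $U$ this tail has the same law as $\bsk B$ in \eqref{eq:coarse}. Thus $\nu(\bsk C)<\tau+\deg Q$, and (ii) follows from \eqref{eq:crit}.

Now condition on $U$, on all $M_j$, and on all $\Phi_j$ with $j\ne j^*$. This fixes the tail. By Lemma~\ref{lem:pad}(i), each value of the first $\tau$ entries has probability at most $\rho b^{-\tau}$. Therefore
\[
G^C_{\bsk}(m)\le\rho\,\EE\,\gamma_u(\deg Q-m+\tau).
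\]
As $\tau$ is uniform on $(\Lambda-1)E_u$ consecutive integers, (iii) follows from Lemma~\ref{lem:window}.

(iv) Let $t=t_{\{1,\dots,d\}}$. By (ii) and Lemma~\ref{lem:var}, the variance is at most $\Gamma n^{-1}\sum_{\ell(\bsk)>m-t}|\hat f(\bsk)|^2$. By Poincar\'e's inequality in each variable, the frequencies with prescribed levels $\ell_1,\dots,\ell_d$ contribute at most $b^{2d-2\sum_j\ell_j}\|f\|_1^2$ to this sum. Summing over the levels gives the claim, as in \cite{Ow98}.
\end{proof}

For example, $\Lambda=4$ gives $\Gamma\le6$ for the Sobol' sequence in all dimensions. A longer padding attains the constant $\rho$.

\begin{corollary}\label{cor:exact}
Every generalized Niederreiter sequence has a randomization with properties (i) and (iv) of Theorem~\ref{thm:sobol}, with $\Gamma\le b/(b-1)$, and with
\[
t\le\sum_{j=1}^d(e_j-1)+d+c\max_je_j .
\]
\end{corollary}

\begin{proof}
Let $E=\max_je_j$. Lemma~\ref{lem:window} with $\Lambda=4$ shows that $\gamma_u\le9E$. By \eqref{eq:coarse} and the same lemma, \eqref{eq:balanced} holds for $B_j=M_jN_j$ and $T=(\Lambda-1)E$, once $\Lambda$ is large in terms of $b$. Apply Theorem~\ref{thm:general} with $\delta=E-1$ and $\Ecal$ the sure event, and then apply a usual scramble. Properties (i) and (iv) follow as before.
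\end{proof}

For the Sobol' and full Niederreiter sequences, $\sum_j(e_j-1)\sim d\log_bd$. So this bound on $t$ is unchanged to first order.

\subsection{Padded sequences from global function fields}

We now improve the $t$-value and the convergence rate as well.

\begin{theorem}\label{thm:main}
For every prime power $b$ and every $d\in\NN$ there is a random digital sequence in base $b$ with all of the following properties.
\begin{enuroman}
\item It is Latin, and it is a $(t,d)$-sequence with $t\le cd$.
\item For all $n\in\NN$ and $f\in L^2$,
\[
\Var I(f;P_n)\le\frac b{b-1}\cdot\frac{\Var f}n .
\]
\item For all $\alpha\in\NN$, $f\in H^\alpha_{\rm mix}$ and $n=b^m$,
\[
\Var I(f;P_n)\le c_\alpha^d\,n^{-2\alpha-1}\|f\|_\alpha^2 .
\]
\end{enuroman}
\end{theorem}

The matrices to be padded are a randomized form of the constructions in \cite{NX96,MN07,NY13}. Averaging over divisor classes is a device from coding theory \cite{Vl87}. Multiplication by a random power series is the Toeplitz scrambling of Tezuka and Faure \cite{TF03}.

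For every $d$ there is a global function field $F$ with full constant field $\Fb$, genus $g\le cd$, and distinct rational places $P_0,P_1,\dots,P_d$ \cite{NX96}. Let $S$ be the set of these places, $z_j$ a local parameter at $P_j$, and $h$ the class number. We use the Riemann--Roch and residue theorems, and Weil's theorem in the following form \cite{St09}. Effective divisors, counted by degree, have the generating function
\[
\frac{L(z)}{(1-z)(1-bz)} .
\]
Here $L$ is a polynomial of degree $2g$ with $L(0)=1$ and $L(1/b)=hb^{-g}$, whose zeros all have modulus $b^{-1/2}$.

Represent each of the $h$ divisor classes of degree $g-1$ by a divisor whose support avoids $S$. Let $D$ be a uniformly chosen representative. For $m\ge g$, the Riemann--Roch space $V_m=\Lcal(D+mP_0)$ has dimension $m$. Let $\varphi_1,\dots,\varphi_g$ be a uniformly random basis of $V_g$, and fix $\varphi_m\in V_m\setminus V_{m-1}$ for $m>g$. Let $\theta_j\in\Fb[[z_j]]^\times$ be uniform and independent of everything else. We define
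\[
B_j(a,r)=\text{the coefficient of $z_j^{a-1}$ in }\theta_j\varphi_r .
\]
Each $B_j$ has defect at most $2g$, because the divisor $D+\max(r,g)P_0-(r+2g)P_j$ has negative degree.

Write $k[z]=\sum_ak(a)z^{-a}$. Entry $r$ of $\bsk B$ is then $\sum_j\operatorname{Res}_{P_j}(k_j[z_j]\,\theta_j\varphi_r\,dz_j)$.

\begin{lemma}\label{lem:dual}
Let $m\ge g$ and $\ell_1,\dots,\ell_d\ge0$, and put $D'=D+mP_0-\sum_j\ell_jP_j$. For a differential $\omega$, let $k_j[z_j]$ be the principal part of $\theta_j^{-1}\omega/dz_j$. Then $\omega\mapsto\bsk$ is a bijection from the space $\Omega(D')$ of differentials with $(\omega)\ge D'$ onto the set of $\bsk$ with $\ell(k_j)\le\ell_j$ for all $j$ and $\nu(\bsk B)\ge m$.
\end{lemma}

\begin{proof}
For $\varphi\in V_m$, the differential $\varphi\omega$ has poles only at $P_1,\dots,P_d$. So the residue theorem gives $\nu(\bsk B)\ge m$. The map is injective because $\deg(D+mP_0)>2g-2$. The pairing between the $\bsk$ with $\ell(k_j)\le\ell_j$ and $V_m$ has rank $m-\dim\Lcal(D')$. Hence the target has dimension $\sum_j\ell_j-m+\dim\Lcal(D')$, which equals $\dim\Omega(D')$ by the Riemann--Roch theorem.
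\end{proof}

Take $\ell_j=\ell(k_j)$ for some $\bsk\ne\bszero$ with support $u$. The corresponding divisor $Y=(\omega)-D'$ is effective and avoids $P_j$ for $j\in u$. Its degree is
\begin{equation}\label{eq:s}
s=g-1+\ell(\bsk)-m .
\end{equation}
Since $s\ge0$, we always have $\nu(\bsk B)<\ell(\bsk)+g$.

\begin{lemma}\label{lem:excess}
Condition \eqref{eq:balanced} holds with $T=48b^2(2g+d)$.
\end{lemma}

\begin{proof}
Let $\bsk$ have support $u$, let $m\ge g$, and define $s$ by \eqref{eq:s}. Put
\[
H(z)=(1-z/b)^{|u|-1}L(z/b)=\sum_iH_iz^i .
\]
The number of effective divisors of degree $s$ that avoid $P_j$ for $j\in u$ is $b^s\sum_{i\le s}H_i$. Each of them equals $(\omega)-D'$ for exactly one choice of $D$, and then for $b-1$ differentials $\omega$. There are $b^{\ell(\bsk)}(1-1/b)^{|u|}$ frequencies with the same levels as $\bsk$. They all have the same gain coefficient, since the principal part of $\theta_jk_j[z_j]$ is uniform among those of its order. By Lemma~\ref{lem:dual},
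\[
G^B_{\bsk}(m)=\frac{b^m\,(b-1)\,b^s\sum_{i\le s}H_i}{h\,b^{\ell(\bsk)}(1-1/b)^{|u|}}=\frac1{H(1)}\sum_{i\le s}H_i .
\]

Let $K=\deg H\le2g+d-1$. As a function of $s$, the right side is nonnegative, vanishes for $s<0$, and equals $1$ for $s\ge K$. Write $H(z)=\prod_{i=1}^K(1-\sigma_iz)$ with $|\sigma_i|\le b^{-1/2}$. The sum of the right side over $0\le s<K$ is
\[
K-\frac{H'(1)}{H(1)}=\sum_{i=1}^K\frac1{1-\sigma_i}\le4K .
\]
Hence $\sum_{m\ge g}(G^B_{\bsk}(m)-1)_+\le4K$.

Given $D$ and the $\theta_j$, the first $g$ entries of $\bsk B$ either vanish or form a uniform nonzero vector. So $G^B_{\bsk}(m)\le1+b^{m-g}G^B_{\bsk}(g)$ for $0\le m<g$. Altogether,
\[
\sum_{m\in\ZZ}(G^B_{\bsk}(m)-1)_+\le8K+1\le\eta T-1,
\]
which implies \eqref{eq:balanced}.
\end{proof}

\begin{lemma}\label{lem:order}
There are constants $c_\beta$ such that, with probability at least $1-\eta$,
\[
\nu(\bsk B)\le\mu_\beta(\bsk)/\beta+c_\beta d\qquad\text{for all $\beta\ge2$ and all $\bsk\ne\bszero$.}
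\]
\end{lemma}

\begin{proof}
Fix $\beta$, $D$ and $y\ge0$. Suppose that $m:=\nu(\bsk B)>\mu_\beta(\bsk)/\beta+g+y$ for some $\bsk\ne\bszero$. Let $w_j=a_1-a_\beta$ be the gap between the first and the $\beta$th nonzero position of $k_j$, and put $w=\sum_jw_j$. Then $\mu_\beta(\bsk)/\beta\ge\ell(\bsk)-(1-1/\beta)w$. By Lemma~\ref{lem:dual} and \eqref{eq:s}, there is a differential $\omega\ne0$ with two properties.
\begin{enumerate}[(a)]
\item The part $Y'$ of $(\omega)-D$ outside $S$ is effective, of degree less than $(1-1/\beta)w-y$.
\item Let $U_j(\omega)\in\Fb[[z_j]]^\times$ be $\omega/dz_j$ divided by its leading power of $z_j$. For every $j$, the residue $\theta_j^{-1}U_j(\omega)\bmod z_j^{w_j}$ has fewer than $\beta$ nonzero coefficients.
\end{enumerate}
We fix $(w_1,\dots,w_d)$ and bound the probability that such an $\omega$ exists.

By Weil's theorem, there are at most $2b^s(1+b^{-1/2})^{2g}$ effective divisors of degree $s$. So there are at most $4^{g+1}b^{(1-1/\beta)w-y}$ choices of $Y'$.

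The divisor $Y'$ determines $\omega$ up to multiplication by an $S$-unit. The group of $S$-units is isomorphic to $\Fb^\times\times\ZZ^d$. Let $q\ge2\beta$ be a power of $b$ depending only on $b$ and $\beta$. The $q$th powers have index $q^d$ in this group, and the expansion of a $q$th power at $P_j$ is a series in $z_j^q$. Hence, for given $Y'$, the number of possible tuples $(U_j(\omega)\bmod z_j^{w_j})_j$ is at most
\[
q^d\prod_jb^{\lceil w_j/q\rceil}\le(bq)^db^{w/(2\beta)} .
\]
This set of tuples does not depend on the $\theta_j$. For each tuple, (b) has probability at most $\prod_j2(1+bw_j)^\beta b^{-w_j}$.

Multiplying the three bounds and summing over all $w_j$, we find that the probability is at most
\[
4^{g+1}b^{-y}\Bigl(2bq\sum_{i\ge0}(1+bi)^\beta\,b^{-i/(2\beta)}\Bigr)^d .
\]
Since $g\le cd$, this is at most $\eta2^{-\beta}$ for some $y\le c_\beta d$. It remains to sum over $\beta$.
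\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} with $\delta=2g$, with $T$ from Lemma~\ref{lem:excess}, and with $\Ecal$ the event of Lemma~\ref{lem:order}. The resulting sequence is Latin and satisfies (ii). As $\tau_0+T\le cd$, it also satisfies
\[
\nu(\bsk C)<\ell(\bsk)+cd,\qquad\nu(\bsk C)\le\mu_\beta(\bsk)/\beta+c_\beta d\qquad(\bsk\ne\bszero,\ \beta\ge2).
\]
The first inequality gives (i). For (iii), take $\beta=\alpha+1$. By the second inequality, $G^C_{\bsk}(m)=0$ unless $\mu_\beta(\bsk)/\beta\ge m-c_\beta d$. Lemmas~\ref{lem:var} and~\ref{lem:walsh} therefore give
\[
\Var I(f;P_n)\le\frac\rho n\,b^{-2\alpha(m-c_\beta d)}\sum_{\bsk}b^{2\alpha\mu_\beta(\bsk)/\beta}|\hat f(\bsk)|^2\le c_\alpha^d\,n^{-2\alpha-1}\|f\|_\alpha^2 .\qedhere
\]
\end{proof}

\section{Comparison with coarse and usual scrambling}\label{sec:comparison}

The rate in Theorem~\ref{thm:main}(iii) cannot be improved by any randomized method, even for $d=1$ \cite{No88}. Every $(t,d)$-sequence in base $b$ has $t\ge d/b-O(\log d)$ (see \cite{Ni98}), so the order of $t$ is optimal too. The next result shows that the gain is optimal. It also shows that the trade-off in \cite{Su25} cannot be avoided by choosing the scrambling matrices differently. In parts (i) and (iii) the sequence need not be digital.

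\begin{proposition}\label{prop:lower}
Let $\Gamma$ be defined by \eqref{eq:Gamma}.
\begin{enuroman}
\item Every random Latin sequence with $d\ge2$ has $\Gamma\ge b/(b-1)$.
\item Let $C_j=M_jN_j$, where the $M_j$ are nonsingular block lower triangular matrices with block size $e_j$ and any joint distribution. If the sequence is almost surely Latin, then $\Gamma\ge(b/(b-1))^{d-1}$.
\item Every random $(t,\bse,d)$-sequence has
\[
\Gamma\ge\Bigl(1-\frac1b\Bigr)\prod_{j:\,e_j>t}\frac{b^{e_j}}{b^{e_j}-1}.
\]
\end{enuroman}
\end{proposition}

\begin{proof}
Put $\Sigma(\bsk)=\sum_{i<n}\wal_{\bsk}(\bsx_i)$. Then $\EE|\Sigma(\bsk)|^2\le\Gamma n$ for $\bsk\ne\bszero$. The Walsh functions with $\ell(k_j)\le r_j$ form a basis for the step functions on a grid of $b^R$ boxes, where $R=\sum_jr_j$. By Parseval's identity,
\begin{equation}\label{eq:sumrule}
\sum_{\bsk\ne\bszero,\ \ell(k_j)\le r_j}|\Sigma(\bsk)|^2\ge b^Rn-n^2 .
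\end{equation}

(i) Take $n=b$, $r_1=r_2=1$, and all other $r_j=0$. By the Latin property, only the $(b-1)^2$ frequencies with $k_1,k_2\ne0$ contribute to \eqref{eq:sumrule}. Hence $(b-1)^2\,\Gamma b\ge b^3-b^2$.

(ii) Let $q$ be a common multiple of the numbers $b^{e_j}-1$. Put $Q=\prod_jp_j^q$ and $R=\deg Q$. We have $p_i^q\equiv1\pmod{p_j}$ for $i\ne j$. So the partial fraction expansion $1/Q=\sum_jA_j/p_j^q$ has $A_j\equiv1\pmod{p_j}$.

The matrix $C_j$ satisfies \eqref{eq:nied}. Thus $A_j/p_j^q=k_jC_j$ and $1/p_j^q=k_j'C_j$, with levels at most $qe_j$ and with $\ell(k_j-k_j')\le(q-1)e_j$. The Latin property gives $\ell(k_j')>\nu(1/p_j^q)=qe_j-1$. Hence $\ell(k_j)=qe_j$ for all $j$, while $\nu(\bsk C)=R-1$.

There are $b^R\rho^{-d}$ frequencies with these levels. In every realization, at least $b-1$ of them satisfy $\nu(\bsk C)\ge R-1$, namely the nonzero multiples of $\bsk$. The average of their gain coefficients at $m=R-1$ is therefore at least $\rho^{d-1}$.

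(iii) Take $r_j=e_j$ and $n=b^{R-1}$. If $\bsk\ne\bszero$ has $k_j=0$ for some $j$ with $e_j>t$, then $\Sigma(\bsk)=0$, because $t+R-e_j\le R-1$. So at most $b^R\prod_{j:\,e_j>t}(1-b^{-e_j})$ frequencies contribute to \eqref{eq:sumrule}, and the bound follows.
\end{proof}

By (i), the gain in Corollary~\ref{cor:exact} and Theorem~\ref{thm:main} is exactly $b/(b-1)$ for $d\ge2$. For $t=0$ and $\min_je_j=1$, the bound in (iii) is the maximal gain of coarse scrambling computed in \cite[Section~3.2]{Su25}. Coarse scrambling is thus optimal among all randomizations that keep the $(0,\bse,d)$-property.

There are at least $(b^e-2b^{e/2})/e$ monic irreducible polynomials of degree $e$. For the full Niederreiter sequence, (iii) therefore gives $\Gamma\ge c\log d/(t+1)$. Bounded gain thus requires $t$ of order at least $\log d$, which is the order in Theorem~\ref{thm:sobol}(ii).

Several limitations should be noted. Padding changes the generating matrices and is not a pointwise map of the Sobol' points. It does not preserve optimized two-dimensional projections, and we have not tested it numerically. The sequence of Theorem~\ref{thm:main} depends on $d$, has large constants, and is defined by conditioning on infinitely many inequalities, so that theorem is an existence result. Finally, we do not know whether the exact gain $b/(b-1)$ can be attained by an infinite-dimensional Latin sequence with $t_u=O(\sum_{j\in u}\log(j+1))$. Theorem~\ref{thm:sobol} attains $b/(b-1)+\epsilon$ in that setting.

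\appendix
\section{Walsh coefficients of smooth functions}\label{sec:walsh}

The integration by parts below follows Dick \cite{Di08} and Suzuki and Yoshiki \cite{SY16}. We decompose the derivative by levels in order to avoid logarithmic losses.

\begin{lemma}\label{lem:walsh}
Let $\alpha\in\NN$ and $\beta=\alpha+1$. Then
\[
\sum_{\bsk}b^{2\alpha\mu_\beta(\bsk)/\beta}|\hat f(\bsk)|^2\le c_\alpha^d\,\|f\|_\alpha^2 .
\]
\end{lemma}

\begin{proof}
Both sides are tensor product Hilbert norms, so we may assume $d=1$. Let $k$ have at least $i$ nonzero digits, where $i\le\alpha$. Let $k^{(i)}$ be $k$ with the digits in positions $a_1,\dots,a_i$ replaced by zero. Writing $y_a$ for the $a$th digit of $y$, define
\[
W_0=1,\qquad W_i(x)=\int_0^xW_{i-1}(y)\,\overline{\chi(k(a_i)y_{a_i})}\,dy .
\]
Since $W_{i-1}$ has period $b^{-a_i}$, induction shows that $W_i$ has period $b^{1-a_i}$, vanishes at the multiples of this period, and satisfies $\|W_i\|_\infty\le b^{i-\mu_i(k)}$. The function $\wal_{k^{(i)}}$ is constant between consecutive multiples. Repeated integration by parts gives
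\begin{equation}\label{eq:parts}
\hat f(k)=(-1)^i\int_0^1f^{(i)}\,W_i\,\overline{\wal_{k^{(i)}}}\,dx .
\end{equation}
If $k$ has exactly $i\le\alpha$ nonzero digits, then $|\hat f(k)|\le b^{i-\mu_\beta(k)}\|f^{(i)}\|_{L^2}$. Such $k$ contribute at most $c_\alpha\|f\|_\alpha^2$, because $\sum b^{-2\mu_\beta(k)/\beta}$ converges over them.

For the other $k$, fix the positions and values of the top $\alpha$ nonzero digits, and fix $a=a_{\alpha+1}\ge1$. Then $W=W_\alpha$ and $\mu=\mu_\alpha(k)$ are fixed, and $k'=k^{(\alpha)}$ runs over the frequencies of level $a$. Let $g_r$ be the projection of $f^{(\alpha)}$ onto the Walsh functions of level $r$. We insert $f^{(\alpha)}=\sum_rg_r$ into \eqref{eq:parts}.

The terms with $r<a$ vanish, since neither $g_r$ nor $W$ depends on digit $a$. For $r>a_\alpha$, the function $g_r$ has integral zero on each elementary interval of length $b^{1-r}$, and $\wal_{k'}$ is constant there. So we may subtract from $W$ its value at the left endpoint of each such interval. The remainder is at most $b^{1-r}\|W_{\alpha-1}\|_\infty\le b^{\alpha-\mu+a_\alpha-r}$. Bessel's inequality now gives
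\[
\Bigl(\sum_{k'}|\hat f(k)|^2\Bigr)^{1/2}\le b^{\alpha-\mu}\sum_{r\ge a}\min(1,b^{a_\alpha-r})\,\|g_r\|_{L^2}.
\]
Put $s=\sum_{i\le\alpha}(a_i-a)$. Then $\alpha\mu_\beta(k)/\beta=\mu-s/\beta$ and $\min(1,b^{a_\alpha-r})\le b^{(s+a-r)/(2\beta)}$. Hence
\[
\sum_{k'}b^{2\alpha\mu_\beta(k)/\beta}|\hat f(k)|^2\le b^{2\alpha}\,b^{-s/\beta}\Bigl(\sum_{r\ge a}b^{(a-r)/(2\beta)}\|g_r\|_{L^2}\Bigr)^2 .
\]
The sum of $b^{-s/\beta}$ over all choices of the top $\alpha$ digits is at most $c_\alpha$. By Young's convolution inequality, the remaining sum over $a$ is at most $c_\alpha\sum_r\|g_r\|_{L^2}^2=c_\alpha\|f^{(\alpha)}\|_{L^2}^2$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Di08} J.~Dick, Walsh spaces containing smooth functions and quasi-Monte Carlo rules of arbitrary high order, SIAM J. Numer. Anal. 46 (2008).
\bibitem{Di11} J.~Dick, Higher order scrambled digital nets achieve the optimal rate of the root mean square error for smooth integrands, Ann. Statist. 39 (2011); with erratum, arXiv:1007.0842.
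\bibitem{DP10} J.~Dick and F.~Pillichshammer, \emph{Digital Nets and Sequences}, Cambridge University Press, 2010.
\bibitem{GLT26} T.~Goda, Y.~Liu and R.~Tempone, Quasi-Monte Carlo with a Hankel random digital net, arXiv:2604.24105.
\bibitem{GS23} T.~Goda and K.~Suzuki, Improved bounds on the gain coefficients for digital nets in prime power base, J. Complexity 76 (2023).
\bibitem{Ma98} J.~Matou\v{s}ek, On the $L_2$-discrepancy for anchored boxes, J. Complexity 14 (1998).
\bibitem{MN07} D.~J.~S.~Mayor and H.~Niederreiter, A new construction of $(t,s)$-sequences and some improved bounds on their quality parameter, Acta Arith. 128 (2007).
\bibitem{Ni98} H.~Niederreiter, Nets, $(t,s)$-sequences, and algebraic curves over finite fields with many rational points, Doc. Math., Extra Volume ICM III (1998).
\bibitem{NX96} H.~Niederreiter and C.~Xing, Low-discrepancy sequences and global function fields with many rational places, Finite Fields Appl. 2 (1996).
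\bibitem{NY13} H.~Niederreiter and A.~S.~J.~Yeo, Halton-type sequences from global function fields, Sci. China Math. 56 (2013).
\bibitem{No88} E.~Novak, \emph{Deterministic and Stochastic Error Bounds in Numerical Analysis}, Springer, 1988.
\bibitem{Ow95} A.~B.~Owen, Randomly permuted $(t,m,s)$-nets and $(t,s)$-sequences, in \emph{Monte Carlo and Quasi-Monte Carlo Methods in Scientific Computing}, Springer, 1995.
\bibitem{Ow97} A.~B.~Owen, Monte Carlo variance of scrambled net quadrature, SIAM J. Numer. Anal. 34 (1997).
\bibitem{Ow98} A.~B.~Owen, Scrambling Sobol' and Niederreiter--Xing points, J. Complexity 14 (1998).
\bibitem{Ow26} A.~B.~Owen, Randomized quasi-Monte Carlo integration, arXiv:2608.17143.
\bibitem{OP24} A.~B.~Owen and Z.~Pan, Gain coefficients for scrambled Halton points, SIAM J. Numer. Anal. 62 (2024).
\bibitem{PO23} Z.~Pan and A.~B.~Owen, The nonzero gain coefficients of Sobol's sequences are always powers of two, J. Complexity 75 (2023).
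\bibitem{St09} H.~Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Springer, 2009.
\bibitem{Su25} K.~Suzuki, Coarse scrambling for Sobol' and Niederreiter sequences, arXiv:2510.02111.
\bibitem{SY16} K.~Suzuki and T.~Yoshiki, Formulas for the Walsh coefficients of smooth functions and their application to bounds on the Walsh coefficients, J. Approx. Theory 205 (2016).
\bibitem{Te13} S.~Tezuka, On the discrepancy of generalized Niederreiter sequences, J. Complexity 29 (2013).
\bibitem{TF03} S.~Tezuka and H.~Faure, $I$-binomial scrambling of digital nets and sequences, J. Complexity 19 (2003).
\bibitem{Ul17} M.~Ullrich, A Monte Carlo method for integration of multivariate smooth functions, SIAM J. Numer. Anal. 55 (2017).
\bibitem{Vl87} S.~G.~Vl\u{a}du\c{t}, An exhaustion bound for algebraic-geometric ``modular'' codes, Probl. Inf. Transm. 23 (1987).
\bibitem{YZP26} Z.~Ye, C.~Zhu and Z.~Pan, Robust high-dimensional integration using medians of coarsely scrambled Sobol' sequences, arXiv:2609.05979.
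\end{thebibliography}

\end{document}
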